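# A short proof of existence for the fast diffusion equation with a rough drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang, Kang and Kim constructed weak solutions of $\partial_t\rho=\operatorname{div}(\nabla\rho^m-\rho V)$, $0<m<1$, that satisfy an $L^q$ energy estimate and are absolutely continuous in the Wasserstein space, for $V$ in a mixed Lebesgue class. We give a short proof. We replace the factor $\rho$ in the drift by a tent function supported in $[1/n,n]$. This confines the solution to that interval, where the equation is uniformly parabolic. One identity then gives all the estimates, and one limit gives the solution. The proof works on Lipschitz domains and, for $q>1$, allows a larger class of drifts. It also covers divergence-free drifts.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $Q=\Omega\times(0,T)$ with $T<\infty$. We study

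$$
\partial_t\rho=\operatorname{div}(\nabla\rho^m-\rho V)\ \text{ in }Q,\qquad
(\nabla\rho^m-\rho V)\cdot\mathbf n=0\ \text{ on }\partial\Omega,\qquad \rho(0)=\rho_0 .
$$

Throughout, $0<m<1$, $1\le q<\infty$, and

$$
\mu=1-m,\qquad \sigma=q+m-1=q-\mu .
$$

We write $\|\cdot\|_a$ for the norm of $L^a(\Omega)$ and $\|\cdot\|_{a,b}$ for that of $L^b(0,T;L^a(\Omega))$. Unmarked integrals $\int$ and $\iint$ are over $\Omega$ and $Q$. Put

$$
E(f)=\int f^q\quad(q>1),\qquad E(f)=\int f|\log f|\quad(q=1).
$$

The datum $\rho_0$ is always a probability density with $E(\rho_0)<\infty$. For $q=1$ this is the same as finite entropy, since $0\le E(\rho_0)-\int\rho_0\log\rho_0\le 2|\Omega|/e$.

As in [1], a *weak solution* is a nonnegative $\rho\in L^\infty(0,T;L^q(\Omega))$ with $\nabla\rho^m,\rho V\in L^1(Q)$ and $\nabla\rho^{\sigma/2}\in L^2(Q)$, such that

$$
\iint\big(\rho\,\partial_t\varphi-(\nabla\rho^m-\rho V)\cdot\nabla\varphi\big)=-\int\rho_0\,\varphi(\cdot,0)
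\qquad\text{for all }\varphi\in C_c^\infty(\overline\Omega\times[0,T)).
\tag{1}
$$

We require in addition that $t\mapsto\rho(t)$ be a narrowly continuous curve of probability densities on $[0,T]$, with $\rho(0)=\rho_0$. The estimates of interest are

$$
\sup_{0\le t\le T}E(\rho(t))+\iint|\nabla\rho^{\sigma/2}|^2+\iint\frac{|\nabla\rho^m|^2}{\rho}\le C,
\tag{A}
$$

$$
\iint|V|^2\rho\le C,\qquad \rho\in AC(0,T;\mathcal P_2(\Omega)),\qquad W_2(\rho(s),\rho(t))\le C|t-s|^{1/2}.
\tag{B}
$$

Quotients by $\rho$ are taken to be zero where $\rho=0$.

### Previous results

The main theorem of Hwang, Kang and Kim [1, Theorem 2.6] gives a weak solution satisfying (A) and (B) under the following assumptions. The domain is smooth, $1-\frac1d<m<1$, and $V$ is a limit in $\|\cdot\|_{q_1,q_2}$ of smooth fields tangent to $\partial\Omega$, where

$$
\frac d{q_1}+\frac{2-d\mu+d(q-1)}{q_2}\le1-d\mu,\qquad \frac d{q_1}<1-d\mu .
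\tag{2}
$$

The same paper has variants with assumptions on $\nabla V$ and for divergence-free $V$. Porous medium versions are in [2, 3], and measure data are treated in [4].

To my knowledge, the proof in [1] is the only one available. It smooths $V$ and $\rho_0$, regularizes the diffusion, and runs a splitting scheme that alternates diffusion with transport along the flow of $V$. It uses Hölder estimates for that scheme from [2, 3], consistency estimates for the splitting, and three successive limits.

### What is new

**Theorem 1.** *Let $1-\frac1d<m<1$ and $q\ge1$. Suppose that $\|V\|_{a,b}<\infty$, where $1\le a\le\infty$, $1\le b<\infty$ and*

$$
\frac da+\frac{2-d\mu}{b}\le1-d\mu .
\tag{3}
$$

*Then there is a weak solution satisfying (A) and (B). The constant $C$ depends only on $d,m,q,a,b,\Omega,T$ and on upper bounds for $\|V\|_{a,b}$ and $E(\rho_0)$.*

This contains [1, Theorem 2.6] in full. Indeed, (2) implies (3) with $a=q_1$ and $b=q_2$, or with a large finite $b$ if $q_2=\infty$. Condition (3) does not depend on $q$, and for $q>1$ it is strictly weaker than (2).

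The main contribution is the proof, given in Sections 3 and 4. It has one approximation parameter and does not smooth $V$, $\rho_0$ or $\Omega$. It uses no splitting, no flow maps and no parabolic regularity theory. The only solvability result it quotes is Lions' theorem for linear equations. Sections 5 and 6 treat the variants in [1] by the same method and correct two exponents printed there. We do not discuss the porous medium appendix or the Boussinesq application of [1].

The ingredients have precedents:

- Truncating a drift term is a standard device; see [5, 6].
- A vanishing mobility confines the density in models with saturation; see [7].
- The two entropies we use are those of [1].
- Spending the conserved mass in Hölder's inequality before applying Grönwall's lemma is done in [6], for linear diffusion with a superlinear drift.
- Lemma 2 is an elementary compactness lemma of Aubin–Lions type, proved by mollification in the spirit of [8, 9].

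## 2. Standard facts

Besides textbook results such as the theorems of Schauder (fixed point), Rellich, Vitali and Dunford–Pettis, we use three facts.

**Linear equations** [10, Chapters 1 and 3]. Let

$$
\mathcal W=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)\subset C([0,T];L^2(\Omega)).
$$

For $F\in L^2(Q)^d$, we say that $u\in\mathcal W$ solves $\partial_tu=\operatorname{div}F$ *with no flux* if $\langle\partial_tu,\zeta\rangle=-\int F\cdot\nabla\zeta$ for a.e. $t$ and all $\zeta\in H^1(\Omega)$. In that case, for $\beta\in C^2(\mathbb R)$ with $\beta''$ bounded, $\int\beta(u)$ is absolutely continuous in $t$ and

$$
\frac d{dt}\int\beta(u)=-\int\beta''(u)\,F\cdot\nabla u .
\tag{4}
$$

This chain rule follows from the density of $C^1([0,T];H^1)$ in $\mathcal W$.

Let $A\in L^\infty(Q)$ with $A\ge c>0$, let $G\in L^2(Q)^d$ and let $u_0\in L^2(\Omega)$. Lions' theorem gives a unique no-flux solution of $\partial_tu=\operatorname{div}(A\nabla u+G)$, $u(0)=u_0$. It satisfies

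$$
\|u\|_{L^2(0,T;H^1)}\le C(c,T)\big(\|u_0\|_2+\|G\|_{L^2(Q)}\big).
\tag{5}
$$

**The Gagliardo–Nirenberg inequality** [11]. Let $0\le\tau\le1/\sigma$, with $\tau<1/\sigma$ if $d=2$. Then for $u\ge0$,

$$
\|u\|_r\le C\|u^{\sigma/2}\|_{H^1}^{2\tau}\|u\|_q^{1-\sigma\tau},\qquad
\frac1r=\tau\Big(1-\frac2d\Big)+\frac{1-\sigma\tau}q .
\tag{6}
$$

This is the usual inequality $\|w\|_{2r/\sigma}\le C\|w\|_{H^1}^{\lambda}\|w\|_{2q/\sigma}^{1-\lambda}$ with $w=u^{\sigma/2}$ and $\lambda=\sigma\tau$.

**The continuity equation** [12, Theorem 8.3.1]. Suppose that a narrowly continuous curve $\rho$ in $\mathcal P_2(\mathbb R^d)$ solves $\partial_t\rho+\operatorname{div}(\rho v)=0$ in distributions, and that $\ell(t)=\|v(t)\|_{L^2(\rho(t))}$ is integrable. Then $\rho$ is absolutely continuous and

$$
W_2(\rho(s),\rho(t))\le\int_s^t\ell\qquad(s\le t).
\tag{7}
$$

## 3. Two lemmas

The first lemma is used twice: to construct the approximate solutions and to pass to the limit. Write $u^{[j]}=\max\{-j,\min\{u,j\}\}$.

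**Lemma 2.** *Let $\mathcal U\subset L^1(Q)$ be bounded and uniformly integrable. Suppose there are constants $C_0,C_1,\dots$ such that every $u\in\mathcal U$ satisfies*

- *$\partial_tu=\operatorname{div}F$ in $\mathcal D'(Q)$ for some $F$ with $\|F\|_{L^1(Q)}\le C_0$;*
- *$\|\nabla u^{[j]}\|_{L^1(Q)}\le C_j$ for $j=1,2,\dots$.*

*Then $\mathcal U$ is relatively compact in $L^1(Q)$.*

*Proof.* Fix a ball $B\Subset\Omega$ and put $B_T=B\times(0,T)$. Let $\eta_\varepsilon$ be a standard mollifier in $x$, with $\varepsilon<\operatorname{dist}(B,\partial\Omega)$. Then

$$
\|u-\eta_\varepsilon*u\|_{L^1(B_T)}\le2\|u-u^{[j]}\|_{L^1(Q)}+\varepsilon C_j .
$$

Choosing first $j$ and then $\varepsilon$ makes this arbitrarily small, uniformly on $\mathcal U$. For fixed $\varepsilon$, the functions $\eta_\varepsilon*u$ are bounded in $W^{1,1}(B_T)$, because their space and time derivatives are $\nabla\eta_\varepsilon*u$ and $\sum_i\partial_i\eta_\varepsilon*F_i$. By Rellich's theorem, $\mathcal U$ is therefore totally bounded in $L^1(B_T)$. Finitely many such balls cover $\Omega$ up to a set of arbitrarily small measure, so uniform integrability finishes the proof. ∎

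For $n\ge2$ let $I_n=[1/n,n]$, let $P_n:\mathbb R\to I_n$ be the nearest-point projection, and define the tent function

$$
g_n(s)=\operatorname{dist}(s,\mathbb R\setminus I_n).
$$

Thus $0\le g_n(s)\le s$ for $s\ge0$, and $g_n(s)=(s-1/n)_+$ for $s\le n/2$.

**Lemma 3.** *For every $V\in L^2(Q)^d$ there is a no-flux solution $u\in\mathcal W$ of*

$$
\partial_tu=\operatorname{div}\big(\nabla u^m-g_n(u)V\big),\qquad u(0)=P_n\rho_0,
$$

*with values in $I_n$. For every $\beta\in C^2(0,\infty)$ it satisfies*

$$
\frac d{dt}\int\beta(u)+m\int\beta''(u)u^{m-1}|\nabla u|^2=\int\beta''(u)g_n(u)\,V\cdot\nabla u .
\tag{8}
$$

*Proof.* The function $A(s)=m(P_ns)^{m-1}$ is continuous and lies between two positive constants. For $v\in L^1(Q)$, let $Sv$ be the no-flux solution of the linear problem

$$
\partial_tu=\operatorname{div}\big(A(v)\nabla u-g_n(v)V\big),\qquad u(0)=P_n\rho_0 .
$$

By (5), the range of $S$ is bounded in $L^2(0,T;H^1)$, and the fluxes are bounded in $L^2(Q)$. By Lemma 2, the range is relatively compact in $L^1(Q)$.

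Suppose $v_i\to v$ in $L^1(Q)$. Then $Sv_i-Sv$ solves the linear problem with coefficient $A(v_i)$, zero initial datum, and

$$
G=(A(v_i)-A(v))\nabla Sv-(g_n(v_i)-g_n(v))V .
$$

This tends to zero in $L^2(Q)$ by dominated convergence, so $S$ is continuous by (5). Schauder's theorem gives a fixed point $u=Su$.

Now take $\beta$ with $\beta(1)=\beta'(1)=0$ and $\beta''(s)=\min\{1,\operatorname{dist}(s,I_n)\}$. It is nonnegative and vanishes exactly on $I_n$. Since $\beta''g_n\equiv0$, the drift disappears from (4), and

$$
\int\beta(u(t))\le\int\beta(P_n\rho_0)=0 .
$$

Hence $u$ takes values in $I_n$, and $A(u)\nabla u=\nabla u^m$. Finally, (8) is (4), since any $\beta\in C^2(0,\infty)$ may be modified outside $I_n$. ∎

## 4. Proof of Theorem 1

Condition (3) forces $a,b>2$, so $V\in L^2(Q)^d$. Let $u=u_n$ be given by Lemma 3. All constants below are independent of $n$. Taking $\beta(s)=s$ in (8) gives

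$$
\|u(t)\|_1=\|P_n\rho_0\|_1\le1+|\Omega| .
$$

### Step 1. Entropies

For $p\in\{q,m\}$, define $\beta_p\ge0$ by $\beta_p''(s)=s^{p-2}$ and $\beta_p(1)=\beta_p'(1)=0$. Explicitly,

$$
\beta_p(s)=\frac{s^p-1-p(s-1)}{p(p-1)}\quad(p\ne1),\qquad\beta_1(s)=s\log s-s+1 .
$$

Consider the functions of time

$$
H_p=\int\beta_p(u),\qquad D_p=\int u^{p+m-3}|\nabla u|^2,\qquad R_p=\int|V|^2u^{p+\mu}.
$$

These are the quantities in (A) and (B). Indeed, $1+H_q$ is comparable to $1+E(u)$, and

$$
\frac{\sigma^2}4D_q=\int|\nabla u^{\sigma/2}|^2,\qquad m^2D_m=\int\frac{|\nabla u^m|^2}u,\qquad R_m=\int|V|^2u .
$$

Since $s^\sigma+s^q\le C(1+\beta_q(s))$, we have

$$
\|u\|_q^q\le C(1+H_q),\qquad\|u^{\sigma/2}\|_{H^1}^2\le C(D_q+1+H_q).
\tag{9}
$$

Also $H_q(0)+H_m(0)\le C$, because $\beta_p(P_ns)\le\beta_p(s)$ and $\beta_m(s)\le C(1+s)$ for $s\ge0$.

Use $\beta_p$ in (8). Since $g_n(u)\le u$, the Cauchy–Schwarz inequality gives $H_p'+mD_p\le(D_pR_p)^{1/2}$. Hence

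$$
2mH_p'+m^2D_p\le R_p\qquad(p=q,m).
\tag{10}
$$

### Step 2. The estimate

Put $\theta=1-2/b\in(0,1)$ and $k=\theta\sigma+(1-\theta)q=q-\theta\mu$. By (6) with $\tau=\theta/k<1/\sigma$, and by (9),

$$
\|u\|_r^k\le C(D_q+1+H_q)^\theta(1+H_q)^{1-\theta},\qquad\frac kr=1-\frac{2\theta}d .
$$

Condition (3) is equivalent to

$$
\frac2a+\Big(1-\frac{2\theta}d\Big)+(1+\theta)\mu\le1 .
$$

Since $q+\mu=k+(1+\theta)\mu$, Hölder's inequality gives

$$
R_q\le C\|V\|_a^2\,\|u\|_r^k\,\|u\|_1^{(1+\theta)\mu}.
$$

The last factor is bounded and $2/(1-\theta)=b$, so Young's inequality yields

$$
R_q\le\frac{m^2}2D_q+C\big(1+\|V\|_a^b\big)(1+H_q).
\tag{11}
$$

Insert (11) into (10) with $p=q$. Grönwall's lemma bounds $\sup_tH_q$ and $\int_0^TD_q$. Then (11) bounds $\int_0^TR_q$. Since $q+\mu\ge1$, we have $R_m\le\|V\|_2^2+R_q$, so (10) with $p=m$ bounds $\int_0^TD_m$. Altogether,

$$
\sup_{0\le t\le T}H_q+\int_0^T(D_q+D_m)\le C
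\tag{12}
$$

and

$$
\iint|V|^2u_n\le C .
\tag{13}
$$

### Step 3. The limit

By (12) and the superlinear growth of $\beta_q$, the functions $u_n$ are uniformly integrable on $Q$. Write

$$
\nabla u_n^m=\sqrt{u_n}\,Z_n,\qquad F_n=\nabla u_n^m-g_n(u_n)V .
$$

By (12), $Z_n$ is bounded in $L^2(Q)$, so $\nabla u_n^m$ is bounded in $L^1(Q)$. By (13), so is $F_n$. Moreover $|\nabla u_n^{[j]}|\le m^{-1}j^{\mu}|\nabla u_n^m|$. Thus Lemma 2 applies. Along a subsequence, $Z_n\rightharpoonup Z$ in $L^2(Q)$, and $u_n\to\rho$ in $L^1(Q)$, almost everywhere, and in $L^1(\Omega)$ for a.e. $t$.

*Diffusion.* We have $\sqrt{u_n}\to\sqrt\rho$ in $L^2(Q)$ and $u_n^m\to\rho^m$ in $L^1(Q)$. Hence

$$
\nabla u_n^m\rightharpoonup\sqrt\rho\,Z=\nabla\rho^m\ \text{ in }L^1(Q),\qquad\iint\frac{|\nabla\rho^m|^2}\rho\le\iint|Z|^2\le C .
$$

The functions $u_n^{\sigma/2}$ are bounded in $L^2(0,T;H^1)$ and converge a.e. to $\rho^{\sigma/2}$. Hence $\iint|\nabla\rho^{\sigma/2}|^2\le C$.

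*Drift.* We have $g_n(u_n)V\to\rho V$ almost everywhere. By (13), for measurable $Y\subset Q$,

$$
\iint_Yg_n(u_n)|V|\le C\Big(\iint_Yu_n\Big)^{1/2}.
$$

Vitali's theorem therefore gives convergence in $L^1(Q)$. Fatou's lemma gives $\iint|V|^2\rho\le C$.

Thus $F_n\rightharpoonup F:=\nabla\rho^m-\rho V$ in $L^1(Q)$. Since $P_n\rho_0\to\rho_0$ in $L^1(\Omega)$, the equation for $u_n$ passes to the limit and gives (1).

### Step 4. Values at every time

For Lipschitz $\zeta$ and every $t\in[0,T]$,

$$
\int u_n(t)\zeta=\int(P_n\rho_0)\zeta-\int_0^t\!\!\int F_n\cdot\nabla\zeta .
$$

The right side converges, and $(u_n(t))_n$ is uniformly integrable by (12). By the Dunford–Pettis theorem, $u_n(t)$ converges weakly in $L^1(\Omega)$ for every $t$. Redefine $\rho(t)$ to be this limit, which changes it only for a null set of times. Then

$$
\int\rho(t)\zeta=\int\rho_0\zeta-\int_0^t\!\!\int F\cdot\nabla\zeta\qquad(0\le t\le T).
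\tag{14}
$$

So $\rho$ is a narrowly continuous curve of probability densities starting at $\rho_0$. By convexity of $\beta_q$ and (12), $\int\beta_q(\rho(t))\le C$ for every $t$. Hence $\rho$ is a weak solution satisfying (A).

### Step 5. The Wasserstein estimate

Extend $\rho$ and $v=V-\nabla\rho^m/\rho$ by zero outside $\Omega$. Since $\nabla\rho^m=\sqrt\rho\,Z$ vanishes where $\rho=0$, we have $\rho v=-F$ in $Q$. The test functions in (1) need not vanish on $\partial\Omega$, so $\partial_t\rho+\operatorname{div}(\rho v)=0$ in $\mathbb R^d\times(0,T)$. Finally,

$$
\iint|v|^2\rho\le2\iint|V|^2\rho+2\iint\frac{|\nabla\rho^m|^2}\rho\le C .
$$

Now (7) and the Cauchy–Schwarz inequality give (B). This proves Theorem 1. ∎

## 5. Divergence-free drifts

Let $\tau$ and $r$ be as in (6). Call a pair $(a,b)$ *$\tau$-admissible* if

$$
\frac1a+\frac1r\le1,\qquad\frac1b+\tau\le1 .
$$

**Theorem 4.** *Let $0<m<1$ and $q\ge1$, and let $(a,b)$ be $\tau$-admissible. Suppose that $\|V_n-V\|_{a,b}\to0$, where each $V_n$ is bounded and satisfies $\int V_n(t)\cdot\nabla\zeta=0$ for a.e. $t$ and all $\zeta\in H^1(\Omega)$.*

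*Then there is a weak solution satisfying (A) and, for all Lipschitz $\zeta$,*

$$
\Big|\int(\rho(t)-\rho(s))\zeta\Big|\le C\|\nabla\zeta\|_\infty\Big(|t-s|^{1/2}+\|V\|_{a,b}\,|t-s|^{1-\tau-1/b}\Big),
\tag{15}
$$

*with constants independent of $V$. If $(a/2,b/2)$ is $\tau$-admissible, then (B) also holds, with $C$ depending on $\|V\|_{a,b}$.*

*Proof.* Let $u_n$ be given by Lemma 3 with drift $V_n$. The right side of (8) equals $\int V_n\cdot\nabla\Gamma(u_n)=0$, where $\Gamma'=\beta''g_n$. Thus $H_p'+mD_p=0$ for $p=q,m$, and (12) holds with $C$ independent of $V$.

By (6) and (9), $\|u_n\|_{r,1/\tau}\le C$. Hölder's inequality then gives, for any $f$,

$$
\int_s^t\!\!\int|f|\,u_n\le C\|f\|_{a,b}\,|t-s|^{1-\tau-1/b}.
\tag{16}
$$

In particular $g_n(u_n)V_n$ is bounded in $L^1(Q)$. The compactness argument and the treatment of the diffusion in Step 3 therefore apply unchanged. By Fatou's lemma, (16) also holds for the limit $\rho$.

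Vitali's theorem gives $g_n(u_n)\to\rho$ in $L^1(Q)$. By (16), for every $j$,

$$
\|g_n(u_n)V_n-\rho V\|_{L^1(Q)}\le C\|V_n-V_j\|_{a,b}+\|V_j\|_{L^\infty(Q)}\|g_n(u_n)-\rho\|_{L^1(Q)}+C\|V_j-V\|_{a,b}.
$$

Letting $n\to\infty$ and then $j\to\infty$ shows that the drift term converges. We obtain (1), and Step 4 gives (A) and (14).

Estimate (15) follows from (14), (16) and $\int_s^t\int|\nabla\rho^m|\le|t-s|^{1/2}\|Z\|_{L^2(Q)}$. If $(a/2,b/2)$ is $\tau$-admissible, then (16) for that pair, with $f=|V|^2$, gives $\iint|V|^2\rho\le C\|V\|_{a,b}^2$. Step 5 then gives (B). ∎

## 6. Comparison with the variants in [1]

This section translates exponents and is not used in the proofs above. Put $\kappa=2-d\mu/q$, so that $1/r=1/q-\kappa\tau/d$ in (6).

**Assumptions on $\nabla V$** [1, Theorem 2.8]. The exponents $(\tilde q_1,\tilde q_2)$ there satisfy (2) after setting $1/q_1=1/\tilde q_1-1/d>0$ and $q_2=\tilde q_2$. Sobolev's inequality gives

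$$
\|V\|_{q_1,q_2}\le C\big(\|\nabla V\|_{\tilde q_1,\tilde q_2}+\|V\|_{1,\tilde q_2}\big),
$$

so Theorem 1 applies. For fields tangent to $\partial\Omega$, Poincaré's inequality removes the last term, because $\int V=-\int x\operatorname{div}V$.

**Divergence-free drifts** [1, Theorem 2.10]. The hypotheses there are $\kappa\ge0$, $q_2\ge1$, and

$$
\frac1{q_1}\le1-\frac1q+\frac\kappa d\Big(1-\frac1{q_2}\Big),\qquad
\frac1{q_1}\le1-\frac1q+\frac\kappa{d\sigma}\quad\text{if }\sigma\ge1,
\tag{17}
$$

with the second inequality strict if $d=2$. Then $(q_1,q_2)$ is $\tau$-admissible for $\tau=\min\{1-1/q_2,1/\sigma\}$, lowered slightly if $d=2$ and $\tau=1/\sigma$. So Theorem 4 contains parts (i) and (ii) of that theorem.

Part (iii) concerns a metric for narrow convergence,

$$
\delta(\rho,\rho')=\sum_k2^{-k}\Big|\int f_k(\rho-\rho')\Big|,\qquad\|f_k\|_{W^{1,\infty}}\le1 .
$$

When the first inequality in (17) is strict, it asserts Hölder continuity in $\delta$ with exponent

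$$
\min\Big\{\frac12,\ 1-\frac1{q_2}-\tau_0\Big\},\qquad\tau_0=\frac d\kappa\Big(\frac1{q_1}+\frac1q-1\Big),
$$

where we read $\tau_0=-\infty$ if $\kappa=0$. The smallest $\tau$ for which the pair is admissible is $\max\{\tau_0,0\}$. Hence (15) gives this exponent with $\tau_0$ replaced by $\max\{\tau_0,0\}$. The two exponents agree unless $\tau_0<0$ and $q_2<2$. In that corner the printed exponent can fail, by Example (a) below.

**Absolutely continuous solutions** [1, Theorem 2.11]. The condition on which its proof rests (see [1, Lemma 4.4 and Section 6.4]) is

$$
\frac d{q_1}+\frac\kappa{q_2}\le1+\frac{d(\sigma-1)}{2q}.
$$

Together with the other hypotheses, it says that $q_2\ge2$ and that $(q_1/2,q_2/2)$ satisfies (17). So the last assertion of Theorem 4 applies.

Definition 2.3(iii) of [1] prints the denominator $q$ in place of $2q$, evidently a misprint. For $\sigma\le1$ the printed condition implies the one above, so it is covered. For $\sigma>1$ the statement with the printed condition can fail, by Example (b).

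**Examples.** Take

$$
V_\varepsilon=\varepsilon^{-1/q_2}\mathbf 1_{(0,\varepsilon)}(t)\,U(x),\qquad U\in C_c^\infty(\Omega)^d,\quad\operatorname{div}U=0 .
$$

Then $\|V_\varepsilon\|_{q_1,q_2}=\|U\|_{q_1}$. Suppose that solutions $\rho_\varepsilon$ satisfy the printed estimates, whose constants are then independent of $\varepsilon$. In both cases below, the asserted Hölder continuity forces $\rho_\varepsilon(t)\to\rho_0$ narrowly as $\varepsilon\to0$, uniformly for $t\le\varepsilon$. The $L^q$ bound, with $q>1$, upgrades this to weak convergence in $L^q$.

(a) Let $d=2$, $q=1+m$, $q_1=\infty$ and $1<q_2<2$. Choose $k$, $U$ and a bounded $\rho_0$ with $c:=\int\rho_0\,U\cdot\nabla f_k\ne0$. Here $\sigma/2=m$, so $\nabla\rho_\varepsilon^m$ is bounded in $L^2(Q)$. The equation gives

$$
\int(\rho_\varepsilon(\varepsilon)-\rho_0)f_k=(c+o(1))\,\varepsilon^{1-1/q_2}+O(\varepsilon^{1/2}).
$$

Since $1-1/q_2<1/2$, no Hölder exponent above $1-1/q_2$ is possible. The printed exponent is larger than this.

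(b) If $\sigma>1$ and $\kappa>0$, the printed condition allows $q_2=2$ with $2/q_1$ slightly larger than $1-1/q$. Assume $0\in\Omega$ and take $\rho_0$ proportional to $|x|^{-\gamma}$, where $d(1-2/q_1)<\gamma<d/q$. Then

$$
\iint|V_\varepsilon|^2\rho_\varepsilon\to\int|U|^2\rho_0 ,
$$

so (B) would bound $\int|U|^2\rho_0$ in terms of $\|U\|_{q_1}$. But for $U(x)=R^{-d/q_1}U_1(x/R)$, with $U_1\ne0$ fixed, this norm is constant. The integral is a positive multiple of $R^{d-2d/q_1-\gamma}$, which is unbounded as $R\to0$.
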